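\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}\newcommand{\E}{\mathbb E}\newcommand{\bQ}{\mathbf Q}
\newcommand{\cL}{\mathcal L}\newcommand{\cT}{\mathcal T}\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}\newcommand{\cR}{\mathcal R}\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}\newcommand{\cI}{\mathcal I}\newcommand{\cZ}{\mathcal Z}
\newcommand{\sA}{\mathsf A}\newcommand{\sB}{\mathsf B}\newcommand{\sD}{\mathsf D}
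\newcommand{\GL}{\mathrm{GL}}\newcommand{\eps}{\varepsilon}\newcommand{\ov}{\overline}

\begin{document}

\title[Sign changes of $S(t)$ and $r$-gaps]{Sign changes of $S(t)$ and $r$-gaps between zeros of $L$-functions of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Selberg conjectured that the argument $S(t)$ of the Riemann zeta-function has asymptotically $T\log T/\sqrt{\pi\log\log T}$ sign changes up to height $T$. Assuming GRH, we prove the corresponding formula, with the same constant, on average over cusp forms on $\GL_n$ of prime conductor $q$, when first $q$ and then $n$ tends to infinity. It follows from a local limit theorem: $S(t)$ is equidistributed on the scale $1$, and the zeros near a point where $S(t)$ lies in a prescribed interval form a sine process. This also determines the distribution of $r$-gaps at each fixed level of $S(t)$. Arbitrarily large and arbitrarily small $r$-gaps occur there with positive frequency.
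\end{abstract}

\maketitle

\section{Introduction}

Let $S(t)=\pi^{-1}\arg\zeta(\frac12+it)$. This function measures how far the ordinates $\gamma_i$ of the zeros are from being evenly spaced, and so it governs the $r$-gaps $\gamma_{i+r}-\gamma_i$. Selberg announced that the ratio of an $r$-gap to its mean deviates from $1$ in both directions by $\gg r^{-1/2}$ under RH, and by $\gg r^{-2/3}$ unconditionally. Proofs were given by Conrey and Turnage-Butterbaugh \cite{CTB} and Inoue \cite{Ino}. Zhao \cite{Zha} obtained a positive proportion of such gaps from a lower bound for the measure of the set where $S(t+h)-S(t)$ is large, and Lamzouri \cite{Lam} improved his unconditional result on small gaps. For $r=1$, the extreme normalized gaps known to recur are $\frac12+\eps$ \cite{BH,DPC} and, under RH, $3.638$ \cite{DPC}.

Behind these bounds lie two conjectures. The first says that the zeros are locally distributed like the sine process. The second says that Selberg's central limit theorem \cite{Sel}, which describes $S(t)$ on the scale $\sqrt{\log\log t}$, persists down to the scale $1$; see \cite{DKN}, where the analogue for unitary matrices is proved. Closely related is Selberg's conjecture (see the survey \cite{KK}) that the number of sign changes of $S(t)$ on $[0,T]$ is
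\[
\sim\frac{T\log T}{\sqrt{\pi\log\log T}}.
\]
Katz and Sarnak \cite{KS} proved the spacing law for families over function fields whose constant field grows. Over number fields, the published results concern correlations with restricted Fourier support \cite{RS,CL,BCL} and gaps of bounded size \cite{CIS}.

The goal of this paper is to prove the joint local limit law in a family over $\Q$, with the degree in the role of the large constant field. For a prime $q$, let $\mathcal F_n(q)$ be the set of cuspidal representations $\Pi$ of $\GL_n$ over $\Q$ of conductor $q$ which are spherical at infinity and whose central character is trivial on $\R_{>0}$. We count them with the harmonic weights $w_\Pi$ of the Kuznetsov formula. These are defined in \S\ref{sec:family}, and their sum tends to $1$. Let $\gamma_i$ be the ordinates of the zeros of $L(s,\Pi)$ in increasing order, and put
\[
S(t,\Pi)=\frac1\pi\arg L(\tfrac12+it,\Pi),\qquad \cZ_t=\Big\{\frac{(\gamma_i-t)\log q}{2\pi}\Big\}_i .
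\]
At an ordinate, $S$ is the mean of its one-sided limits. We write $\Lim A(n,q)=A$ if
\[
\lim_{n\to\infty}\limsup_{q\to\infty}|A(n,q)-A|=0 .
\]
By GRH we mean the Riemann hypothesis for the standard $L$-functions of all cuspidal representations over $\Q$. The Ramanujan conjecture is not assumed.

\begin{theorem}\label{thm1}
Assume GRH, and let $\mathcal N(\Pi)$ be the number of sign changes of $S(t,\Pi)$ on $[0,1]$. Then
\[
\Lim\ \frac{\sqrt{\pi\log\log q}}{\log q}\sum_{\Pi\in\mathcal F_n(q)}w_\Pi\,\mathcal N(\Pi)=1 .
\]
\end{theorem}

Let $\cZ_\infty=\{x_i\}$ be the sine process, and put $G_r(\lambda)=\E\,\#\{i:0\le x_i<1,\ x_{i+r}-x_i\le\lambda r\}$. An interval contains any given number of points of $\cZ_\infty$ with positive probability, so $0<G_r(\lambda)<1$ for every $\lambda>0$. The next theorem therefore produces $r$-gaps that are arbitrarily large and arbitrarily small.

\begin{theorem}\label{thm2}
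Assume GRH. For $r\ge1$, $\lambda>0$ and $a<b$,
\begin{multline*}
\Lim\ \frac{2\sqrt{\pi\log\log q}}{\log q}\sum_{\Pi}w_\Pi\,
\#\Big\{\gamma_i\in[0,1]:a\le S(\gamma_i,\Pi)\le b,\ \gamma_{i+r}-\gamma_i\le\frac{2\pi\lambda r}{\log q}\Big\}\\
=(b-a)\,G_r(\lambda).
\end{multline*}
\end{theorem}

Both theorems come from the following local limit theorem.

\begin{theorem}\label{thm3}
Assume GRH. Let $I$ be a bounded interval, $\phi\in C_c(\R)$, and $\Phi$ a bounded, vaguely continuous function of point configurations. Then
\[
\Lim\ \sqrt{\frac{\log\log q}{\pi}}\sum_\Pi w_\Pi\int_I\phi(S(t,\Pi))\,\Phi(\cZ_t)\,dt=|I|\int_\R\phi\cdot\E\,\Phi(\cZ_\infty).
\]
\end{theorem}

These results are conditional, they are averages over a family, and they need the second limit $n\to\infty$. They do not settle either conjecture for $\zeta(s)$ or for any fixed degree.

The proof has three parts. First we compute mean squares of Dirichlet polynomials of length $q^A$, for any $A$ once $n$ is large. The off-diagonal terms come from lattices with a very short vector, and we bound them by applying GRH in an auxiliary family. The nearest precedents are the passage to a smaller modulus in \cite{CIS,BCL} and the use of Poincar\'e and Eisenstein series on $\GL_n$ in \cite{Blo,Jan}. Second, we deduce the law of the zeros from these mean squares by Giambelli's formula. Its connection with ratios of characteristic polynomials is due to Borodin, Olshanski and Strahov \cite{BOS}. Third, we localize to the event $S=O(1)$, whose probability tends to zero. Here we borrow the truncated exponentials of Harper \cite{Har} and Radziwi\l\l--Soundararajan \cite{RaS}.

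In \S\ref{sec:setup} we reduce the theorems to Proposition~\ref{main}. The three kinds of moments that we need are estimated in \S\ref{sec:long}, \S\ref{sec:short} and \S\ref{sec:ratios}, and the proof is completed in \S\ref{sec:end}. Throughout, GRH is assumed, $\cL=\log q$, and $q$ is large in terms of $n$.

\section{Reduction to a local limit theorem and setup for the proof}\label{sec:setup}

\subsection{The family and its random model}\label{sec:family}

Let $G=\GL_n$ act on row vectors and put $[G]=G(\Q)\backslash G(\A)$. Let $N$ be the upper unipotent group, $\psi$ its standard generic character, and $P$ the stabilizer of $e_n$. Define $W=W_\infty\prod_pW_p$ on $G(\A)$ as follows. The function $W_p$ is supported on $N(\Q_p)G(\Z_p)$, with $W_p(uk)=\psi(u)$, and
\[
W_\infty(g)=W^1(g/|\det g|^{1/n})\,W^0(|\det g|).
\]
Here $W^1\neq0$ is any smooth, left $\psi$-equivariant, right $O(n)$-invariant function of compact support modulo $N(\R)$, chosen once for each $n$. The function $W^0\in C_c^\infty(\R_{>0})$ is fixed, and its Mellin transform has no zero on the imaginary axis. We normalize $W$ to have norm $1$ on $N(\A)\backslash G(\A)$, and set
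\[
f(g)=\sum_{N(\Q)\backslash P(\Q)}W(\gamma g),\qquad
F(g)=\sqrt{q^n-1}\sum_{P(\Q)\backslash G(\Q)}f(\gamma g)\,\mathbf 1_{e_n\gamma g_q\equiv e_n\ (q)} .
\]
Let $\nu$ be the spectral measure of the Poincar\'e series $F\in L^2([G])$. On cuspidal representations of conductor $q$, written as $\Pi\otimes|\det|^{it}$ with $\Pi\in\mathcal F_n(q)$, it has the form $w_\Pi\,\varpi(t)\,dt$. Here $\varpi$ is a positive continuous probability density depending only on $W^0$. This defines $w_\Pi$. By unfolding, $w_\Pi$ is proportional to the squared first Fourier coefficient of the $L^2$-normalized newform, times the squared Whittaker transform of $W^1$.

We use the following standard facts, in which $C(\Pi)$ is the analytic conductor.
\begin{enumerate}
\item[(F1)] Poincar\'e series are orthogonal to the non-generic spectrum. By \cite{MW}, their spectral measures are thus carried by isobaric sums of unitary cuspidal representations.
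\item[(F2)] At every place, such sums satisfy the bound $\frac12-\frac1{n^2+1}$ towards the Ramanujan conjecture \cite{LRS,MS}.
\item[(F3)] If an automorphic representation of $\GL_j$ has a vector fixed by the principal congruence subgroup of level $m$, its cuspidal constituents have conductor $m^{O_j(1)}$. This follows from the local functional equation of \cite{GJ}.
\item[(F4)] By Littlewood's argument \cite[\S14.2]{Tit}, GRH implies the Lindel\"of bound in all aspects. It also implies, for $\Pi$ as in (F1), that the coefficients of $1/L(s,\Pi)$ summed over $b\le x$ with $(b,m)=1$ give $O(x^{1/2}(xmC(\Pi))^\eps)$.
\end{enumerate}

To $g\in G(\A)$ we attach the lattice $\Lambda=\{v\in\Q^n:vg_f\in\widehat\Z^n\}$ with the norm $|v|=|vg_\infty|$. Its successive minima are $\lambda_1\le\dots\le\lambda_n$, and its dual $\Lambda^*$ consists of column vectors. The Hecke operator $T_a$ is $a^{-(n-1)/2}$ times the sum over sublattices of index $a$, and $\sum U_bb^{-s}=(\sum T_aa^{-s})^{-1}$. We label representations so that $T_a$ acts by the $a$th coefficient of $L(s,\Pi)$. All indices are coprime to $q$. A polynomial $D$ in these operators has \emph{length at most $x$} if the product of the indices in each monomial is at most $x$. We write $D$ also for its eigenvalue.

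For $\varphi$ on $P(\Q)\backslash G(\A)$, put $\varphi(v,g)=\varphi(\gamma g)$ where $e_n\gamma=v$, and abbreviate $\int_{[G]}\sum_{v\ne0}\varphi(v,g)\,dg$ to $\int\varphi$. If $D$ has length at most $x$ and $Df(v,g)\ne0$, then
\begin{equation}\label{support}
|v|\ll1,\ \text{ and $v$ lies in a sublattice of $\Lambda$ of index at most $x$ with all minima $\asymp1$.}
\end{equation}
Moreover $v$ is primitive at $q$. Averaging over $G(\Z_q)$ gives
\begin{equation}\label{unfold}
\int D\ov{D'}\,d\nu=\int_{[G]}\ \sum_{v\equiv v'\ (q\Lambda)}Df(v,g)\,\ov{D'f(v',g)}\,dg .
\end{equation}
The map $W\mapsto f$ is an isometry, because $W$ is the Whittaker coefficient of $f$ \cite{CPS}. By Shintani's formula \cite{Shi}, the terms $v=v'$ therefore contribute $\E[D\ov{D'}]$. Here $\E$ refers to the \emph{model} in which the Satake parameters are independent Haar matrices $\mathbf u_p\in U(n)$.

Call a linear combination of products $D\ov{D'}$ \emph{short} if all lengths are at most $q^{1/2}$. By \eqref{support}, there are then no terms with $v\neq v'$. So for short $B$,
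\begin{equation}\label{short}
\int B\,d\nu=\E B,\qquad\text{and}\qquad\int B\,(C(\Pi)/q)^A\,d\nu\ll_{n,A}\E B\quad\text{if }B\ge0 .
\end{equation}
For the second assertion, apply the first to derivatives of $W$ under the centre of the enveloping algebra. This bounds all moments of the archimedean parameters in the same way.

Finally, let $\|\cdot\|$ be the Hall norm on symmetric functions, for which the Schur functions are orthonormal \cite{Mac}. For a Haar matrix $\mathbf u\in U(M)$,
\begin{equation}\label{hall}
\E|\Psi(\mathbf u)|^2\le\|\Psi\|^2,\qquad\text{and in particular}\qquad\E\exp\Big(2\Re\sum_ec_e\tr\mathbf u^e\Big)\le\exp\sum_ee|c_e|^2 .
\end{equation}
Equality holds in the first inequality if $\Psi$ involves only partitions with at most $M$ rows.

\subsection{From the local limit theorem to sign changes and gaps}

Put $\sigma^2=\log\cL/(2\pi^2)$ and $\bQ=\sqrt{2\pi}\,\sigma\nu$. For cuspidal $\Pi$ of conductor $q$, define
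\[
\xi(\alpha)=L\Big(\frac12+\frac\alpha\cL,\Pi\Big),\qquad s=\frac1\pi\arg\xi(2),\qquad\Delta_u=\frac1\pi\arg\frac{\xi(2+iu)}{\xi(2)} .
\]
Integrals involving these quantities are restricted to such $\Pi$. Let $\mathcal O$ be the space of entire functions, and put $\xi_M(\alpha)=\det(1+e^{-\alpha/M}\mathbf u)$ with $\mathbf u\in U(M)$. By \cite{CNN}, $\xi_M/\xi_M(2)$ converges in law in $\mathcal O$ to a function $\xi_\infty$. It is a principal value product over its zeros, which are the points of $2\pi i\cZ_\infty$.

\begin{proposition}\label{main}
\textup{(a)} For each fixed real $u$ there is a function $\cY\geq1$ of $\Pi$ which bounds, up to an absolute constant, the number of zeros with $|\gamma|\le2\pi/\cL$, the quantity $|S(t,\Pi)-s|$ for $|t|\le2\pi/\cL$, and $|\Delta_u|/\log(2+|u|)$. With an absolute implied constant,
\[
\bQ[\cY^4;\,|s-h|\le1]\ll1\qquad(h\in\R).
\]
\textup{(b)} If $\Psi$ is bounded and continuous on $\R\times\mathcal O$, with bounded support in the first variable, then
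\[
\Lim\bQ[\Psi(s,\xi/\xi(2))]=\int_\R\E\,\Psi(h,\xi_\infty)\,dh .
\]
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm1}--\ref{thm3}]
The zeros depend continuously on $\xi$, and so does $S(0,\Pi)-s$ wherever $\xi(0)\ne0$. Translating $h$ by a function of $\xi_\infty$ preserves the limit measure in (b). Using (a) for the tails, we obtain Theorem~\ref{thm3} with $\varpi$ in place of $\mathbf 1_I$. By changing $W^0$ we may replace $\varpi(t)$ by $\varpi(t)|2+e^{i(at+b)}|^2$ without changing $w_\Pi$. Hence the Fourier transforms in $t$ converge. L\'evy's continuity theorem, applied with $\phi,\Phi\ge0$, now gives Theorem~\ref{thm3}.

By (F2), $S$ is strictly decreasing between zeros. So $\mathcal N(\Pi)$ is, up to $O(1)$, twice the number of zeros at which $S$ changes sign upwards. For bounded $x>0$ and bounded archimedean parameters, away from the jumps,
\[
S(t+2\pi x/\cL,\Pi)=S(t,\Pi)+\#(\cZ_t\cap(0,x])-x+o(1).
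\]
Thus the number of upward sign changes in $[t,t+2\pi/\cL)$ is asymptotically a function of $(S(t,\Pi),\cZ_t)$ that is continuous almost everywhere for the limit measure. It is $O(\cY)$ and vanishes unless $|s|\ll\cY$, so it is uniformly integrable by (a). Each point of $\cZ_\infty\cap[0,1)$ is counted for an interval of values of $S$ of length $1$, so the limiting mean is $1$. Integrating over intervals $I$ slightly larger and slightly smaller than $[0,1]$ proves Theorem~\ref{thm1}. The same argument proves Theorem~\ref{thm2}, where the limiting mean is $(b-a)G_r(\lambda)$.
\end{proof}

\section{Moments of long Dirichlet polynomials}\label{sec:long}

A \emph{weight of length $x$} is a smooth function $w$ with $w(u)=0$ for $u\geq\log x$ and $w^{(l)}(u)\ll_lq^{l/n}$ for $u\ge-1$. Put
\[
\sA(w)=\sum_a\frac{w(\log a)}{\sqrt a}T_a,\qquad\sB(w)=\sum_b\frac{w(\log b)}{\sqrt b}U_b,\qquad\sD=\det\big[\sA(w_i^{(l)})\big]_{1\le i\le k,\ 0\le l<k}.
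\]

\begin{proposition}\label{mvt}
Fix $A\ge1$ and $0<\delta\le\frac13$. Let $D=\mathcal U\,\sD\prod_{i\le k}\sB(z_i)$, where the $w_i$ have length $q^{1-\delta}$, the $z_i$ have length $q^A$, and $\mathcal U$ is a product of at most $\cL^{2/3}$ operators $U_{p^e}$, of length at most $q^{\delta/50}$. Let $D'$ have the same shape, with $k'$ in place of $k$. If $n\ge n_0(k,k',A,\delta)$, then
\[
\int D\ov{D'}\,d\nu=\E[D\ov{D'}]+O(q^{-\delta/4}).
\]
\end{proposition}

In this section, constants may depend on $n$ and on all fixed parameters. \emph{Negligible} means $O(q^{-B})$ for every $B$. We estimate the contribution of $D$ and of $D'$ separately, and may suppose $k\ge1$. Set
\[
X=q^{1-\delta},\qquad Q=q^{1-\delta/2},\qquad R=q^{2k(A+2)/n}.
\]
Thus $D$ has length at most $R^{n/2}$, and $R$ is as small a power of $q$ as we wish. The symbol $\lesssim$ hides a factor $R^{O_k(1)}$. All estimates below hold equally for the archimedean derivatives of $f$. By \eqref{support}, pointwise negligible errors remain negligible after integration.

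\subsection{Constant terms}

Let $\varphi=Ef$, where $E$ is a Hecke polynomial of length at most $R^{n/2}$ with coefficients $q^{O(1)}$. For a subspace $B\subset\Q^n$, let $B'$ be the space of columns annihilating $B$ and $v$. The abelian group $V_B=1+B'\otimes B$ fixes $v$. Let $\varphi_B(v,g)$ be the mean of $\varphi(v,ug)$ over $u\in V_B(\Q)\backslash V_B(\A)$.

\begin{lemma}\label{ct}
Suppose that $B$ has a basis of vectors $b_i\in\Lambda$, and $B'$ a basis of vectors $\ell_j\in\Lambda^*$, with $|b_i||\ell_j|\ll q^{-\eta}$ for a fixed $\eta>0$. Then $\varphi(v,g)-\varphi_B(v,g)$ is negligible. If $v\in B\ne\Q^n$, then $\varphi_B=0$.
\end{lemma}

\begin{proof}
Write $u=1+\sum t_{ij}\ell_jb_i$ with $t_{ij}\in\R\times\widehat\Z$. Then $\varphi(v,ug)$ is independent of the finite coordinates and periodic in the real ones. Its derivatives of order $l$ are $\ll_lq^{O(1)-l\eta}$, so it differs negligibly from its mean.

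The terms of the sum defining $f$ are indexed by flags $\mathcal F_1=\Q v\subset\mathcal F_2\subset\cdots$ equipped with a generic character. If $v\in B$, there is an $i$ with $\mathcal F_i\subset B$ and $\mathcal F_{i+1}\not\subset B$. Take $b\in\mathcal F_i\setminus\mathcal F_{i-1}$, and $\ell\in B'$ nonzero on $\mathcal F_{i+1}$. The term transforms by a nontrivial character under the subgroup $\{1+t\ell b\}$ of $V_B$, so its mean vanishes.
\end{proof}

Let $\cC_m$ be the set of $(v,g)$ such that $v\in\Lambda$ and $v\ell=m$ for some $\ell\in\Lambda^*$ with $|\ell|\le R$. Below, $b_1,\dots,b_n$ is a reduced basis of $\Lambda$ and $\ell_1,\dots,\ell_n$ is the dual basis, so that $|b_i|\asymp\lambda_i\asymp1/|\ell_i|$.

\begin{lemma}\label{cover}
Outside $\bigcup_{1\le m\ll R}\cC_m$, the function $\varphi$ is negligible.
\end{lemma}

\begin{proof}
By \eqref{support}, we may assume $|v|\ll1$ and $\lambda_n\gg R^{-1/2}$. Let $i$ be maximal with $v\ell_i\ne0$. If $|\ell_i|\le R$, then $(v,g)$ lies in the union. Otherwise $\lambda_{j+1}/\lambda_j\gg R^{1/(2n)}$ for some $j\ge i$, and both parts of Lemma~\ref{ct} apply to $B=\langle b_1,\dots,b_j\rangle$.
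\end{proof}

The next lemma is the reason for using a determinant. Although $\sD$ has length $X^k$, it creates no vector much shorter than $1/X$. Let $\sD^{(m)}$ denote $\sD$ with its sums restricted to $(a,m)=1$.

\begin{lemma}\label{wronski}
If $(v,g)\in\cC_m$ with $1\le m\ll R$, and $\lambda_1\le2/Q$, then $\sD^{(m)}f(v,g)$ is negligible.
\end{lemma}

\begin{proof}
Put $\eta=\delta/(4k)$. By \eqref{support}, we may assume that $|v|\ll1$, $\lambda_n\ll1$ and $\Lambda$ has covolume $\gg X^{-k}$. Then $\lambda_{k+1}>1/X$. So there is a least $j\le k$ with $\lambda_{j+1}\ge q^\eta\lambda_j$, and $\lambda_j\le X^{-1}q^{-\delta/4}$. Let $B=\langle b_1,\dots,b_j\rangle$, and let $\ell$ be as in the definition of $\cC_m$. Since $R\lambda_j=o(1)$, the vector $\ell$ annihilates $B$. The vectors $m\ell_i-(v\ell_i)\ell$ with $i>j$ span $B'$ and have length $\ll R/\lambda_{j+1}$. By Lemma~\ref{ct}, we may replace $f$ by $f_B$.

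\emph{Passage to $\GL_j$.} Let $\rho_0$ be the coordinate projection onto $B$, and put
\[
\rho(x)=\rho_0(x)-m^{-1}(x\ell)\rho_0(v).
\]
This is a projection onto $B$ of norm $\ll R$. It kills $v$, and $m\rho$ preserves $\Lambda$. Let $\GL(B)$ act trivially on $\ker\rho$. At the primes not dividing $m$, the lattice $\Lambda$ splits along $B\oplus\ker\rho$, and $v$ is primitive.

Group the sublattices $\Lambda'\ni v$ of index $a$, where $(a,m)=1$, according to $\Lambda'\cap B$ and $\Lambda'\bmod B$. If these have indices $d$ and $e$, then $a=de$. The members of the group correspond to the homomorphisms from $\Lambda'\bmod B$ to $(\Lambda\cap B)/(\Lambda'\cap B)$ that kill $v$. There are $d^{n-j-1}$ of them, and $V_B(\A_f)$ carries each to the split one. Apply this to each of the $k$ Hecke operators. It shows that $\sD^{(m)}f_B(v,g)$ is a combination, with coefficient sum $q^{O(1)}$, of the values at the identity of
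\begin{equation}\label{glj}
\det\Big[\sum_{(d,m)=1}w_i^{(l)}(\log de_i)\,d^{(n-j-3)/2}\,T_d\Big]_{i,l}\ \varphi_0,\qquad\varphi_0(h)=f_B(v,hg').
\end{equation}
Here $T_d$ is the Hecke operator of $\GL(B)\cong\GL_j$. The element $g'$ differs from $g$ only on $\ker\rho$, at finite primes not dividing $m$. The function $\varphi_0$ is left $\GL_j(\Q)$-invariant and has level $m$. Its derivatives of order $l$, taken relative to the norm on $B$, are $\ll_lR^l$.

Split each $w_i$ smoothly into pieces supported on $d\asymp x_i\ll X$. On the support of $f_B$, the lattice meets $B$ in a lattice of covolume $\gg1$. Hence only pieces with $\prod x_i\gg X^jq^{\delta/4}$ contribute. For these, at least $j+1$ of the $x_i$ exceed $q^\eta$.

\emph{Spectral estimate.} We may cut $\varphi_0$ off smoothly to $|\det h|=q^{O(1)}$, so that it is square-integrable. The Sobolev inequality costs only $q^{O(1)}$, and the part of the spectrum with archimedean parameters larger than $R^2$ is negligible. It thus suffices to show that the determinant in \eqref{glj} has negligible eigenvalue on each remaining representation $\tau$.

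The partial $L$-function of $\tau$ has at most $j$ poles, counted with multiplicity, and its conductor is $R^{O_j(1)}$ by (F3). If $\omega$ is a piece with $x_i>q^\eta$, shifting the contour far to the left gives
\[
\sum_{(d,m)=1}\omega^{(l)}(\log d)\,d^{(n-j-3)/2}\,T_d(\tau)=(-1)^l\int\omega(u)\varrho^{(l)}(u)\,du+\text{negligible}.
\]
The exponential polynomial $\varrho$ comes from the poles. It depends only on $\tau$ and $m$, and it satisfies a linear differential equation of order at most $j$ with constant coefficients. So $j+1$ rows of the matrix lie, up to negligible errors, in a space of dimension at most $j$. All entries are $q^{O(1)}$, and the determinant is therefore negligible.
\end{proof}

\subsection{Proof of Proposition~\ref{mvt}}

Put
\[
N_Q=\#\{x\in\Lambda:|x|\le1/Q\}\asymp\prod_i\Big(1+\frac1{Q\lambda_i}\Big),\qquad\cE(\varphi)=\int|\varphi|^2N_Q .
\]
For given $v$, the number of $v'\ne v$ in \eqref{unfold} is at most $N_{cq}-1\ll(Q/q)N_Q$, where $c>0$ is fixed. It is therefore enough to show that
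\begin{equation}\label{goal}
\cE(Df)\lesssim q^{\delta/50}.
\end{equation}

First let $T$ be a monomial of index $e$, made of $O(k)$ operators $U_b$ and some of the factors of $\mathcal U$. We claim that
\begin{equation}\label{step1}
\cE(T\sD f)\lesssim e .
\end{equation}
By Lemma~\ref{cover}, we may work on a single $\cC_m$. Separating the primes that divide $m$ writes $\sD$ as a sum of $O(q^\eps)$ terms $a^{-1/2}T_{a_1}\cdots T_{a_k}\sD^{(m)}$, with $a=\prod a_i$ and translated weights. Membership of $\cC_m$ passes to sublattices containing $v$. So by Lemma~\ref{wronski}, $TT_{a_1}\cdots T_{a_k}\sD^{(m)}f$ is negligible on $\cC_m$ unless $\Lambda$ has a sublattice of index $ea$ with first minimum greater than $2/Q$. In that case $N_Q\le ea$. The $L^2$ norm of this function is computed in the model, where terms of different total index are orthogonal, and it is $\lesssim1$ by the divisor bound. This proves \eqref{step1}.

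To insert the operators $\sB(z_i)$, we introduce an auxiliary family. Let $\Phi_0\ge0$ be smooth, even and supported in the unit ball of $\R^n$, with $\Psi_0=\Phi_0*\Phi_0\ge1$ on that ball. Put
\begin{align*}
\cB_m(\varphi)&=\int_{[G]}\sum_{v}\sum_{x\in\Lambda}\varphi(v,g)\,\ov{\varphi(v+mx,g)}\,\Psi_0(Qxg_\infty)\,dg=\sum_{c\bmod m}\int_{\R^n}\|F_{c,y}\|_2^2\,dy,\\
F_{c,y}(g)&=\sum_{v:\ vg_f\equiv c\ (m)}\varphi(v,g)\,\Phi_0(Qvg_\infty/m-y),
\end{align*}
where $\varphi(0,g)=0$. This form is non-negative, and $\cB_m(\varphi)\ll\cE(\varphi)$.

Each $F_{c,y}$ is a Poincar\'e series of level $m$. Its spectral measure is negligible on archimedean parameters larger than $q^2$. The map $\varphi\mapsto F_{c,y}$ commutes with the Hecke operators at primes not dividing $m$. By (F1), (F3) and (F4), the sums $\sB(z_i)$ restricted to $(b,m)=1$ have eigenvalues $\lesssim1$ on the relevant spectrum. By (F2), the part of $\mathcal U$ coprime to $m$ has eigenvalue $\lesssim$ the square root of its index. We separate the primes dividing $m$ as before and apply \eqref{step1} to what remains. This gives
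\begin{equation}\label{step2}
\cB_m(Df)\lesssim q^{\delta/50}.
\end{equation}

Conversely, the forms $\cB_m$ control $\cE$. Let $(v,g)\in\cC_m$, and let $x\in\Lambda$ with $|x|\le2/Q$. The integer $x\ell$ has absolute value less than $1$, so it vanishes. Hence $(v+mx,g)\in\cC_m$. It follows that $\cB_m$ splits into non-negative contributions from $\cC_m$ and from its complement. Moreover, $1+\ell x$ is an automorphism of $\Lambda$ that takes $v$ to $v+mx$ and lies within $O(R/Q)$ of the identity. Therefore
\[
\varphi(v+mx,g)=\varphi(v,g)+O\big(RQ^{-1}\varphi^*(v,g)\big),
\]
where $\varphi^*$ is the supremum of the first derivatives of $\varphi$ over a fixed neighbourhood of $g$. We sum over $m$, and use Lemma~\ref{cover} and the local Sobolev inequality. Up to a negligible error,
\[
\cE(Df)\ll\sum_{m\ll R}\cB_m(Df)+\frac{R^2}{Q}\sum_\partial\cE(D\partial f),
\]
where $\partial$ runs over a basis of the derivatives of order at most $n^2+1$. Now $R^2/Q\le q^{-1/2}$, and $\cE(D\partial f)\ll_\partial q^{O(1)}$ with an exponent independent of $\partial$. A bounded number of iterations, together with \eqref{step2}, proves \eqref{goal}. \qed

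\section{Moments of short prime sums}\label{sec:short}

We now build polynomials that detect the value of $s$ while losing no factor that grows with $q$. Constants in this section are absolute. Let $j_0$ be a large constant. For $l\ge j_0$, let $\mathcal P_l$ be the set of primes $p\ge5$ in $(q^{e^{-l-1}},q^{e^{-l}}]$, and put
\[
Y_l=\frac1\pi\Im\sum_{p\in\mathcal P_l}\frac{T_p}{\sqrt p},\qquad Z_j=\sum_{l\ge j}Y_l,\qquad d_l=\lceil e^{l/2}\rceil,\qquad E_l(\kappa)=\sum_{a\le d_l}\frac{(i\kappa Y_l)^a}{a!}.
\]
Fix a real function $\phi_0(x)=\int\hat\phi_0(\kappa)e^{i\kappa x}d\kappa$ with $\hat\phi_0\in C_c^\infty(-1,1)$, $\int\phi_0^2=1$, and no zero in $[-1,1]$. By Poisson summation, $\sum_{h\in\Z}\phi_0(x-h)^2=1$. Define
\[
\cT_{j,h}=\Big|\int\hat\phi_0(\kappa)e^{-i\kappa h}\prod_{l\ge j}E_l(\kappa)\,d\kappa\Big|^2,\qquad\rho_j=2\pi\int|\hat\phi_0(\kappa)|^2\prod_{l\ge j}|E_l(\kappa)|^2\,d\kappa .
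\]
The polynomial $\cT_{j,h}$ has degree $O(\sqrt\cL)$, and its length and coefficient sum are $q^{O(e^{-j/2})}$.

Let $\cG_j$ be the event that $|Y_l|\le d_l/100$ for all $l\ge j$. On $\cG_j$ we have $\prod_{l\geq j}E_l(\kappa)=e^{i\kappa Z_j}(1+O(e^{-d_j}))$ for complex $|\kappa|\le2$. Cauchy's estimate and integration by parts give
\begin{equation}\label{tilt}
\cT_{j,h}^{1/2}=|\phi_0(Z_j-h)|+O\big(e^{-d_j}(1+|Z_j-h|)^{-2}\big)\qquad\text{on }\cG_j .
\end{equation}

\begin{lemma}\label{model}
Let $j_0\le j\le\frac12\log\cL$. In the model, let $\cR=\cR'\prod_{l\ge j}\cR_l$, where $\cR_l$ depends on the primes in $\mathcal P_l$ and $\cR'$ on the remaining primes. Put $\Sigma=\sum_l\|\cR_l-1\|_2$. Then, uniformly in $h$,
\[
\sigma\,|\E[\cT_{j,h}\cR]|\ll|\E\cR'|\,e^{O(\Sigma)} .
\]
If $j$, $h$, $\Sigma$ and $\E\cR'$ stay bounded as $q\to\infty$, then $\sqrt{2\pi}\,\sigma\,\E[\cT_{j,h}\cR]=\E[\rho_j\cR]+o(1)$. Also $\|\rho_j-1\|_2\ll e^{-d_j}$.
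\end{lemma}

\begin{proof}
By \eqref{hall}, the $Y_l$ are uniformly sub-Gaussian. So for real $|\kappa|\le1$, the difference $E_l(\kappa)-e^{i\kappa Y_l}$ and its derivative are $O(e^{-d_l})$ in $L^8$. This gives the last assertion. For $|\kappa|\le2$, the characteristic functions $c_l(\kappa)=\E e^{i\kappa Y_l}$ satisfy $c_l\asymp1$ and
\[
\prod_{l\ge j}c_l(\kappa)=\exp\Big(-\frac{\kappa^2}2\Big(\sigma^2-\frac j{2\pi^2}+O(1)\Big)\Big).
\]
Open the square in $\cT_{j,h}$ and use independence. The $l$th factor is
\[
\E[E_l(\kappa)\ov{E_l(\kappa')}\cR_l]=c_l(\kappa-\kappa')\,(1+r_l(\kappa,\kappa')),
\]
where $r_l$ and its first derivatives are $\ll\|\cR_l-1\|_2+e^{-d_l}$. The upper bound follows at once. The asymptotic formula follows by substituting $\kappa'=\kappa+x/\sigma$ and using dominated convergence.
\end{proof}

\begin{lemma}\label{decomp}
Proposition~\ref{main}\textup{(a)} holds. Moreover, fix $J\ge j_0$ and put $\cT'_{J,h}=\mathbf 1_{\cG_J}\phi_0(Z_J-h)^2$, so that $\sum_{h\in\Z}\cT'_{J,h}=\mathbf 1_{\cG_J}$. Then
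\[
\bQ\big[|\cT_{J,h}-\cT'_{J,h}|\big]\ll e^{-J/2},\qquad\bQ\big[\cT'_{J,h}|s-h|^{20}\big]\ll J^{11},\qquad\bQ\big[\cG_J^c;\,|s-h|\le1\big]\ll e^{-J/2}.
\]
\end{lemma}

\begin{proof}
We use Selberg's approximate formula \cite[\S14.21]{Tit} with $x^2=q^{e^{-j_0}}$, at the heights $0$ and $u/\cL$. Its proof applies to $L(s,\Pi)$ under GRH, and the trivial zeros contribute $O_n(1)$ by (F2). It bounds $|s-Z_{j_0}|$, as well as the three quantities in Proposition~\ref{main}(a), by $O(\cY)$. Here $\cY$ is $\log C(\Pi)/\cL$ plus the absolute values of $O(1)$ polynomials
\[
\mathcal D=\sum_{p^e\le x^2}c(p^e)\,p^{-e/2}\tr\mathbf u_p^e,\qquad c(p^e)\ll1,
\]
where $\mathbf u_p$ is the Satake parameter. For $p\in\mathcal P_l$ the coefficients satisfy
\[
c(p)\ll e^{-l}+\frac{\min(1,|u|e^{-l})}{\log(2+|u|)} .
\]
By \eqref{hall}, the sub-Gaussian norms of the parts of $\mathcal D$ belonging to the various $\mathcal P_l$ have bounded sum. So Lemma~\ref{model} applies, with $\Sigma\ll1$, to the exponentials of $\pm\Re$ and $\pm\Im$ of the part with $l\ge j$.

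Put $\cY_j=\cY+|Z_{j_0}-Z_j|$. From \eqref{short}, \eqref{tilt} and Lemma~\ref{model} we obtain
\begin{equation}\label{local}
\bQ\big[\cY_j^{20}(1+Y_{j-1}^2);\ \cG_j,\ |Z_j-h|\le1\big]\ll j^{11}\qquad(j\ge j_0,\ h\in\R),
\end{equation}
where $Y_{j_0-1}=0$. For $j>\frac12\log\cL$ we simply drop the two conditions, which costs a factor $\sigma\le j$.

Now $|s-Z_j|\ll\cY_j$, and $Y_{j-1}^2\gg e^j$ on $\cG_j\setminus\cG_{j-1}$. Splitting according to the integer nearest to $Z_j$, we deduce that
\[
\bQ[\cY^4;\ \cG_{j_0},\ |s-h|\le1]\ll1,\qquad\bQ[\cY^4;\ \cG_j\setminus\cG_{j-1},\ |s-h|\le1]\ll j^{11}e^{-j}.
\]
Summing over $j$ proves Proposition~\ref{main}(a) and the third estimate. The second estimate follows from \eqref{local}. For the first, use \eqref{tilt} on $\cG_J$. On its complement, Lemma~\ref{model} gives
\[
\bQ[\cT_{J,h};\cG_J^c]\ll\sum_{l\ge J}d_l^{-2}\,\bQ[\cT_{J,h}(1+Y_l^2)]\ll e^{-J}.\qedhere
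\]
\end{proof}

\section{Moments of ratios}\label{sec:ratios}

It suffices to prove Proposition~\ref{main}(b) along sequences in which $n\to\infty$ and $q$ grows sufficiently fast with $n$. Each estimate below holds for large $n$ as $q\to\infty$, locally uniformly in its continuous parameters. We may thus assume that all of them hold along our sequence, and we pass to subsequences freely.

Fix a large integer $J$ and $h\in\Z$, and put
\[
\delta=e^{-J/3},\qquad\mu_q=\cT_{J,h}\bQ .
\]
Fix a smooth $\chi$ with $\chi(y)=1$ for $y\le\frac13$, $\chi(y)+\chi(1-y)=1$ and $\chi^{(l)}\ll(Cl)^{2l}$. Write $\sA[V]=\sA(V(\cdot/\cL))$ and similarly $\sB[V]$, and set
\[
\sA_t=\sA[e^{-ity}\chi(y)],\qquad\cM_A(\beta)=\sB[e^{-\beta y}\chi(y-A)].
\]

\subsection{Mean values}

In the model, let $\boldsymbol\xi$ be the random Euler product over $p\neq q$ that corresponds to $\xi$. Let $\hat V(\alpha)=\int V(y)e^{\alpha y}dy$, continued meromorphically in the case of $\chi$. In $\sA[V]$ we may cut $V$ off smoothly so that it vanishes for $y\le-1$. Then, for $\Re\beta\ge1$,
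\begin{equation}\label{mellin}
\sA[V]=\int_{(1/2)}\hat V(\alpha)\boldsymbol\xi(\alpha)\frac{d\alpha}{2\pi i},\qquad
\cM_A(\beta)=\frac1{\boldsymbol\xi(\beta)}+\int_{(1/2)}\frac{\hat\chi(z-\beta)e^{A(z-\beta)}}{\boldsymbol\xi(z)}\frac{dz}{2\pi i}.
\end{equation}
Consider a product of $O(k)$ ratios $\boldsymbol\xi(\alpha)/\boldsymbol\xi(\beta)$ and their conjugates, with shifts of size at most $T\geq2$. By \eqref{hall}, it satisfies the hypotheses of Lemma~\ref{model} with $\Sigma\ll_k\log T$ and $\E\cR'\ll T^{O_k(1)}$.

Expand $\cT_{J,h}$ into monomials and apply Proposition~\ref{mvt}, followed by \eqref{mellin} and Lemma~\ref{model}. For $|t|,|\beta|\le q^{1/n}$ and $1\le\Re\beta\le3$ this gives, with absolute constants,
\begin{equation}\label{apriori}
\mu_q\big[|\sA_t\cM_A(\beta)|^2\big]\ll(1+|t|+|\beta|)^{C_0}.
\end{equation}
Next let $D$ be a fixed linear combination of products $\prod_i\sA[V_i]\cM_A(\beta_i)$. Suppose that $D$ is also a combination, with coefficients $\cL^{O(1)}$, of the operators in Proposition~\ref{mvt}. The same steps give
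\begin{equation}\label{meansq}
\mu_q[|D|^2]=\E[\rho_J|D|^2]+o(1)\le\|D\|^2+O\big(e^{-d_J}(\E|D|^4)^{1/2}\big)+o(1),
\end{equation}
where $\|D\|$ is the tensor product over $p$ of the Hall norms. By Cauchy's identity, the Hall inner product of $\prod_i\boldsymbol\xi(\alpha_i)/\boldsymbol\xi(\beta_i)$ with $\prod_l\boldsymbol\xi(\alpha'_l)/\boldsymbol\xi(\beta'_l)$ is
\begin{equation}\label{cauchy}
\prod_{i,l}\frac{\zeta_q(\alpha_i+\bar\alpha'_l)\,\zeta_q(\beta_i+\bar\beta'_l)}{\zeta_q(\alpha_i+\bar\beta'_l)\,\zeta_q(\beta_i+\bar\alpha'_l)},\qquad\zeta_q(z)=\prod_{p\ne q}(1-p^{-1-z/\cL})^{-1}.
\end{equation}
For $1\le\Re z\le6$ we have $\zeta_q(z)/\cL\to1/z$ and $|z|^{-1}\ll|\zeta_q(z)|/\cL\ll1$.

\subsection{The limiting function}

\begin{lemma}\label{tight}
The measure $\mu_q$ has mass $1+O(e^{-d_J})$. Its mass outside the cuspidal representations of conductor $q$ tends to zero. Under $\mu_q$ the function $\xi/\xi(2)$ is tight in $\mathcal O$, and $\cI/|\xi(2)|$ is tight, where
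\[
\cI=\int_\R|\xi(it)|(1+|t|)^{-C_1}dt,\qquad C_1=C_0+5 .
\]
Finally, for fixed $\beta$ with $\Re\beta\ge2$, the product $\xi(\beta)\cM_A(\beta)$ tends to $1$ in measure if we let $A\to\infty$ last.
\end{lemma}

\begin{proof}
The mass is given by Lemma~\ref{model}. By \eqref{short}, at the cost of an arbitrarily small mass we may assume that the archimedean parameters are bounded in terms of $n$.

Suppose that $\Pi$ is not cuspidal of conductor $q$. Since its conductor divides $q$, it has a constituent $\tau\otimes|\det|^{it}$ of conductor $1$, with $\tau$ in a finite set and $t$ bounded. Its Satake parameters at $2$ and $3$ then include $c_22^{-it}$ and $c_33^{-it}$, with $(c_2,c_3)$ in a finite set. This is a closed condition of probability zero in the model. By \eqref{short} and the method of moments, the Satake parameters at $2$ and $3$ converge in law to the model. So these $\Pi$ have mass $o(1)$.

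For the other $\Pi$, the functional equation reads $\xi(it)=e^{-it}\gamma(t)\ov{\xi(it)}$, where $|\gamma|=1$ and $\gamma'(t)\ll_n\log(2+|t|)/\cL$. Also
\[
\sA_t=\tfrac12\xi(it)+\frac1{2\pi}\,\mathrm{p.v.}\!\int\xi(it+iu)\hat\chi(iu)\,du,\qquad\hat\chi(-z)=-e^{-z}\hat\chi(z).
\]
Adding $\sA_t$ to $e^{-it}\gamma(t)\ov{\sA_t}$, we find
\[
|\xi(it)|\le2|\sA_t|+O_n\Big(\frac{\log(2+|t|)}{\cL}\int\frac{|\xi(it+iu)|}{(1+|u|)^{2C_1}}\,du\Big).
\]
Integrate this against $(1+|t|)^{-C_1}$ over $|t|\le q^\eps$. For small $\eps=\eps(n)$ the error contributes at most $\cI/2$. The Lindel\"of bound handles larger $t$, so
\[
\cI\le4\int_{|t|\le q^\eps}|\sA_t|(1+|t|)^{-C_1}dt+q^{-\eps}.
\]
Now use \eqref{apriori}, or (F4) when $|\beta|>q^{1/n}$. On the set of $\Pi$ under consideration,
\[
\mu_q[\cI\,|\cM_A(\beta)|]\ll(1+|\beta|)^{C_1}\qquad(1\le\Re\beta\le3).
\]

By Cauchy's formula, $|\xi(\alpha)|\ll\cI(1+|\alpha|)^{C_1}/\Re\alpha$ for $\Re\alpha>0$. The functional equation and the subharmonicity of $|\xi|^{1/2}$ then give $|\xi|\ll\cI$ on compact sets.

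Let $\xi^\flat$ be $\xi$ without its Euler factor at $q$, which is $1+o(1)$ by (F2). The Dirichlet series $\xi^\flat\cM_A-1$ is supported on integers greater than $q^A$. Hence $e^{A\beta}(\xi^\flat(\beta)\cM_A(\beta)-1)$ has polynomial growth in $\Re\beta\ge1$. Cauchy's formula in this half-plane gives
\[
\mu_q\big[|\xi^\flat(\beta)\cM_A(\beta)-1|\big]\ll_\beta e^{-A}\qquad(\Re\beta\ge2).
\]
This is the last assertion. With $\beta=2$ it also gives the two tightness statements.
\end{proof}

Let $\mu$ be a limit of the laws of $\xi/\xi(2)$, and write $\xi$ for the limiting function. It satisfies $\xi(\alpha)=\epsilon e^{-\alpha}\ov{\xi(-\bar\alpha)}$ with $|\epsilon|=1$. For $V\in C_c^\infty(\R)$, put
\[
\langle\xi,V\rangle=\frac1{2\pi}\int\hat V(it)\xi(it)\,dt .
\]
If $V$ is supported in $y<1$, then by Lemma~\ref{tight} this is the joint limit of $\sA[V]/\xi(2)$. So the distribution $\langle\xi,\cdot\rangle$ vanishes on $y<0$. The functional equation gives
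\begin{equation}\label{sym}
|\langle\xi,V\rangle|=\big|\big\langle\xi,\ov{V(1-\cdot)}\big\rangle\big| .
\end{equation}
The distribution is therefore supported in $[0,1]$. It extends to all smooth $V$, and $\langle\xi,e^{-\alpha y}\rangle=\xi(\alpha)$.

\subsection{Comparison with unitary matrices}

For $2\le\Re\beta\le3$, put
\[
\omega(\beta)=e^{-\Re\beta}\,\xi(-\bar\beta)/\xi(\beta).
\]
This has modulus $1$. The function $\omega$ determines $\xi$, because $\partial_\beta\log\omega=-\frac12-\xi'/\xi$. A \emph{monomial} is a product $\Theta=\Omega\ov{\Omega'}$, where each of $\Omega$ and $\Omega'$ is a product of values of $\omega$ at distinct points. By continuity, the integrals of monomials determine a finite measure on such functions $\xi$.

\begin{proposition}\label{ratio}
Suppose that $\Omega$ and $\Omega'$ each involve at most $k$ points, of modulus at most $\cK$ and with mutual distances at least $1/\cK$. If $k\le J^{1/10}$ and $\log\cK\le J^{1/10}$, then
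\[
\mu[\Theta]=\E\,\Theta(\xi_\infty)+O(e^{-\sqrt J}).
\]
Moreover, $\mu[|\xi'(\beta)/\xi(\beta)|^2]\ll1$ for $|\beta|\le\cK$ with $2\le\Re\beta\le3$.
\end{proposition}

\begin{proof}
For smooth $g$ vanishing on $y\ge1-\delta$, put
\[
V_{g,\beta}(y)=\int_y^\infty g(t)e^{\beta(t-y)}dt,\qquad H(g,\beta)=\frac{\langle\xi,V_{g,\beta}\rangle}{\xi(\beta)} .
\]
Let $\Gamma$ be a linear combination of determinants $\det[H(g_i,\beta_l)]$. Let $\Gamma_A$ be the same expression with entries $\sA[V_{g_i,\beta_l}]\cM_A(\beta_l)$.

\emph{An upper bound for $\mu[|\Gamma|^2]$.} Let $w_i$ be the solution of $\prod_l(\partial+\beta_l)w_i=-g_i$ that vanishes for $y\ge1-\delta$. Then $V_{g_i,\beta_l}=\prod_{l'\ne l}(\partial+\beta_{l'})w_i$. So $\det\sA[V_{g_i,\beta_l}]$ is a constant multiple of $\det\sA[w_i^{(l)}]$, and \eqref{meansq} applies to $\Gamma_A$.

The discrete counterpart of $H$ is the following symmetric function, in which $z=e^{-\beta/M}$:
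\[
H_M(g,\beta)=\frac1M\sum_{0\le c<M}g\Big(\frac cM\Big)\frac{\sum_{a\le c}e_az^{a-c}}{\sum_{a\ge0}e_az^a}
=\frac1M\sum_{0\le c<M}g\Big(\frac cM\Big)\Big(z^{-c}+\sum_{b\ge0}(-z)^{b+1}s_{(b|c)}\Big).
\]
Here $s_{(b|c)}=\sum_i(-1)^ih_{b-i}e_{c+1+i}$ is the Schur function of a hook with $c+1$ rows. By Giambelli's formula \cite[I.3]{Mac}, the minors of $[s_{(b|c)}]_{b\geq 0,\,c<M}$ are, up to sign, distinct Schur functions with at most $M$ rows. So equality holds in \eqref{hall} for the corresponding expression $\Gamma_M$. The Cauchy--Binet formula and Hadamard's inequality also give
\begin{equation}\label{hook}
\big\|\det[H_M(g_i,\beta_l)]_{i,l\le k}\big\|\le(Ck)^k\prod_i\Big(\frac1M\sum_{c<M}|g_i(c/M)|^2\Big)^{1/2}.
\end{equation}

The inner products of ratios of $\sum e_az^a$ are given by \eqref{cauchy} with $(1-e^{-z/M})^{-1}$ in place of $\zeta_q(z)$. After division by $M$, this function has the same limit and the same bounds as $\zeta_q(z)/\cL$. The weights of the $e_a$ in $H_M$ are Riemann sums which converge to $V_{g,\beta}$ with all their derivatives. By \eqref{mellin} and dominated convergence,
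\[
\lim_{A\to\infty}\lim_{q\to\infty}\|\Gamma_A\|=\lim_{M\to\infty}\|\Gamma_M\| .
\]
Lemma~\ref{tight}, \eqref{meansq} and Fatou's lemma now give
\begin{equation}\label{fatou}
\mu[|\Gamma|^2]\le\lim_{M\to\infty}\E_{U(M)}|\Gamma_M|^2+O(\delta)
\end{equation}
for each $\Gamma$ used below. To justify the error term, note that these $\Gamma$ have coefficients $(k\cK)^{O(k^2)}$ and weights with $V^{(l)}\ll(C\cK(l+1)/\delta)^{2l+2}$. By \eqref{cauchy} applied to its square, a product of $k$ ratios with shifts at most $T$ has $L^4$ norm at most $(CT)^{2k^2}$. Hence $\E|\Gamma_A|^4\le e^{J^2}$ in the limit, whereas $d_J\ge e^{J/2}$.

\emph{Approximating one ratio.} Let $|\Re\alpha|\le3$ and $|\alpha|,|\beta|\le\cK$, and take
\[
g_\alpha(y)=e^{-\alpha y}\chi\Big(\frac{y-1+2\delta}\delta\Big),\qquad V_0(y)=\int_y^1e^{-\alpha t+\beta(t-y)}dt .
\]
Then
\[
\frac{\langle\xi,V_0\rangle}{\xi(\beta)}=\frac{\xi(\alpha)/\xi(\beta)-e^{\beta-\alpha}}{\alpha-\beta}=:H_0(\alpha,\beta).
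\]
We have $V_0-V_{g_\alpha,\beta}=ce^{-\beta y}+V_1$, where $c\ll\delta$ and $V_1$ vanishes for $y\le1-2\delta$. Its reflection $\ov{V_1(1-y)}$ equals $V_{g,\beta}$ for a function $g$ that vanishes on $y\ge2\delta$ and is $O(1)$ on $[0,2\delta]$. So \eqref{sym}, \eqref{hook} and \eqref{fatou} give
\begin{equation}\label{entry}
\mu\big[|H_0(\alpha,\beta)-H(g_\alpha,\beta)|^2\big]\ll\delta,\qquad\mu\big[|H_0(\alpha,\beta)|^2\big]\ll1 .
\end{equation}
Since $H_0(\beta,\beta)=1+\xi'(\beta)/\xi(\beta)$, the last assertion of the proposition follows.

\emph{Conclusion.} Let $\Omega=\prod\omega(\beta_i)$ and $\alpha_i=-\bar\beta_i$. Then
\[
\Omega=c_0\det\Big[H_0(\alpha_i,\beta_l)+\frac{e^{\beta_l-\alpha_i}}{\alpha_i-\beta_l}\Big],\qquad c_0=\frac{\prod_ie^{-\Re\beta_i}}{\det[(\alpha_i-\beta_l)^{-1}]}\ll(2\cK)^{2k^2},
\]
by Cauchy's determinant formula. Replacing $H_0(\alpha_i,\beta_l)$ by $H(g_{\alpha_i},\beta_l)$ gives a combination $\Gamma$ of minors. By \eqref{entry}, outside a set of measure $O(k^2\delta^{1/(4k)})$ all entries are $O(\delta^{-1/(8k)})$ and change by at most $\delta^{1/4}$. There $|\Gamma-\Omega|\le\delta^{1/10}$.

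For unitary matrices, summing a geometric series gives
\[
H_M(e^{-\alpha y},\beta)=\frac{\xi_M(\alpha)/\xi_M(\beta)-e^{\beta-\alpha}}{M(1-e^{(\beta-\alpha)/M})}.
\]
So by \eqref{hook}, $\Gamma_M$ is within $\delta^{1/10}$ of $\Omega(\xi_M)$ in $L^2$ when $M$ is large.

Treat $\Omega'$ in the same way. Since $\Omega$ and $\Omega'$ are bounded, \eqref{fatou} implies
\[
\mu\big[|\Omega+c\,\Omega'|^2\big]\le\E\,|\Omega(\xi_\infty)+c\,\Omega'(\xi_\infty)|^2+O(e^{-\sqrt J})\qquad(c=\pm1,\pm i).
\]
As $|\Omega|=|\Omega'|=1$, the square terms on the two sides agree to within the error. The four inequalities then force the cross terms to agree as well.
\end{proof}

\section{Completing the proof of Proposition~\ref{main}}\label{sec:end}

By Lemmas~\ref{decomp} and~\ref{tight}, the laws of $(s,\xi/\xi(2))$ under $\bQ$ are tight on every strip $|s|\le H$. Let $\bQ_*$ be a limit. We must show that it is the product of Lebesgue measure and the law of $\xi_\infty$.

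By Proposition~\ref{main}(a), each strip of width $1$ has $\bQ_*$-measure $O(1)$. Translating $t$ by $u/\cL$ changes $\varpi(t)$ by a factor $1+o(1)$, locally uniformly. Together with Proposition~\ref{main}(a), this shows that $\bQ_*$ is invariant under the flow
\[
(s,\xi)\longmapsto(s+\Delta_u,\xi^u),\qquad\xi^u(\alpha)=\xi(\alpha+iu)/\xi(2+iu).
\]
For each large $J$, Lemma~\ref{decomp} gives a decomposition into positive measures
\begin{equation}\label{split}
\bQ_*=\sum_{h\in\Z}\mu'_{J,h}+\mu''_J,\qquad\mu'_{J,h}\big[|s-h|^{20}\big]\ll J^{11}.
\end{equation}
Here $\mu''_J$ gives mass $O(e^{-J/2})$ to each strip of width $1$. The $\xi$-marginal of $\mu'_{J,h}$ is within $O(e^{-J/2})$, in total variation, of a measure $\mu$ as in Proposition~\ref{ratio}.

\subsection{The limit is periodic in $s$}

Fix a monomial $\Theta$, and a function $\phi(x)=\int\hat\phi(\kappa)e^{i\kappa x}d\kappa$ with $\hat\phi\in C_c^\infty(\R\setminus2\pi\Z)$. We shall show that
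\begin{equation}\label{high}
\bQ_*[\phi(s)\Theta]=0 .
\end{equation}
Constants may now depend on $\phi$ and $\Theta$. For large $K$, put
\[
\mathcal A(\kappa)=\frac1K\int_0^Ke^{i\kappa\Delta_u}\Theta(\xi^u)\,du .
\]

\begin{lemma}\label{decay}
There is a $c>0$ with the following property. If $\eta>0$ is fixed, $J=\lceil K^\eta\rceil$ and $K$ is large, then $\mu[|\mathcal A(\kappa)|^2]\ll K^{-c}$ for $\kappa$ in the support of $\hat\phi$.
\end{lemma}

\begin{proof}
We first prove this for $\xi_\infty$. For $\xi_M$, the quantity $e^{i\kappa(\Delta_u-\Delta_{u'})}\Theta(\xi^u)\ov{\Theta(\xi^{u'})}$ is a unimodular constant times $\prod b_M(x)$. The product is over the zeros $ix$ in one period, and $|b_M|=1$. Its mean is the determinant of a Toeplitz matrix $\mathbf T$, and
\[
|\det\mathbf T|^2\le e^{\tr\mathbf T^*\mathbf T-M}=\exp\Big(-\frac12\iint|b_M(x)-b_M(y)|^2|K_M(x,y)|^2\,dx\,dy\Big),
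\]
where $K_M$ is the correlation kernel. As $M\to\infty$, we have $|K_M(x,y)|^2\to\sin^2(\frac{x-y}2)/(\pi(x-y))^2$.

Suppose that $u'<u$. In the limit, a zero $ix$ contributes the factor $(ix+\bar\beta)/(ix-\beta)$ to $\omega(\beta)$. It contributes $\pi^{-1}\int_{u'}^u\Re(2+it-ix)^{-1}dt$ to $\Delta_u-\Delta_{u'}+(u-u')/(2\pi)$. So the limit of $b_M(x)$ is $e^{i\kappa}+O(1/d)$ inside $(u',u)$ and $1+O(1/d)$ outside, where $d$ is the distance from $x$ to the nearer endpoint. The double integral is therefore $\gg|e^{i\kappa}-1|^2\log(u-u')$ when $u-u'$ is large. This gives the bound for $\xi_\infty$.

To transfer it to $\mu$, we approximate $e^{i\kappa\Delta_u}$ by monomials. Put $\theta(u)=u+2\pi\Delta_u$, so that
\[
\omega(2+iu)=\omega(2)e^{-i\theta(u)},\qquad\theta'(u)=1+2\Re\frac{\xi'}\xi(2+iu).
\]
With $\eps=K^{-10}$, define
\[
2\pi\tilde\Delta_u=-u+\frac1\eps\int_0^u\Im\big(\omega(2+it)\,\ov{\omega(2+it+i\eps)}\big)\,dt .
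\]
Since $|x-\sin x|\le x^2$, for $0\le u\le K$ we have
\[
|\tilde\Delta_u-\Delta_u|\le\eps\int_0^{K+1}\theta'^2+\int_0^\eps|\theta'|+\int_u^{u+\eps}|\theta'| .
\]
By Proposition~\ref{ratio}, this is $O(K^{-9})$ in $L^1(\mu)$.

Let $k=2\lceil(\log K)^2\rceil$. For $\xi_\infty$, \eqref{hall} shows that $\theta'(t)-1$ and $\Delta_u$ are sub-Gaussian with variance parameters $O(1)$ and $O(\log K)$. So the same $L^1$ bound holds for $\xi_\infty$, and $\tilde\Delta_u$ has $L^k$ norm $O(\sqrt{k\log K})$.

In $|\mathcal A|^2$, replace $e^{i\kappa(\Delta_u-\Delta_{u'})}$ by its Taylor polynomial of degree $k-1$, evaluated at $\tilde\Delta_u-\tilde\Delta_{u'}$. The remainder is bounded by $(\kappa(\tilde\Delta_u-\tilde\Delta_{u'}))^k/k!$, whose mean for $\xi_\infty$ is $O(e^{-k})$. After integration over $u$ and $u'$, both the main term and this majorant are integrals of monomials with $O(k)$ points, with total coefficient mass $K^{O(k)}$. Put $\cK=K^{k^2}$. The monomials having two points within $1/\cK$ of each other in $\Omega$ or in $\Omega'$ have coefficient mass $K^{O(k)}/\cK$. Proposition~\ref{ratio} applies to the others, with total error $K^{O(k)}e^{-\sqrt J}$. Both quantities are $O(K^{-9})$, and the lemma follows.
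\end{proof}

By invariance, the left side of \eqref{high} equals $\bQ_*[\mathcal W]$, where
\[
\mathcal W=\frac1K\int_0^K\phi(s+\Delta_u)\Theta(\xi^u)\,du,\qquad|\mathcal W|\le\int|\hat\phi(\kappa)\mathcal A(\kappa)|\,d\kappa .
\]
Take $\eta=c/4$. By invariance again and Proposition~\ref{main}(a), the region $|s|>J$ contributes at most
\[
\frac1K\int_0^K\bQ_*\big[|\phi(s)|;\ |s+\Delta_{-u}|>J\big]\,du\ll\Big(\frac{\log K}J\Big)^4 .
\]
By \eqref{split} and Lemma~\ref{decay}, the region $|s|\le J$ contributes
\[
\ll\sum_{|h|\le2J}\mu'_{J,h}[|\mathcal W|]+J^{-8}+Je^{-J/2}\ll JK^{-c/2}+J^{-8}.
\]
Letting $K\to\infty$ proves \eqref{high}.

Thus the $s$-marginal of $\Theta\,\bQ_*$ has Fourier transform supported in $2\pi\Z$. Being translation bounded, it has period $1$. This holds for every monomial $\Theta$, so $\bQ_*$ is invariant under $s\mapsto s+1$.

\subsection{Identifying the limit}

Average \eqref{split} over $-H\le s<H$, and let first $H$ and then $J$ tend to infinity. By periodicity and Proposition~\ref{ratio},
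\[
\bQ_*[\Theta;\ 0\le s<1]=\E\,\Theta(\xi_\infty)
\]
for every monomial. Hence $\bQ_*$ induces a flow-invariant probability measure on $(\R/\Z)\times\mathcal O$, whose second marginal is the law of $\xi_\infty$.

The flow multiplies $\epsilon_0=e^{2\pi is}\omega(2)$ by $e^{-iu}$. For an integer $m\ne0$, the conditional expectation of $\epsilon_0^m$ given $\xi$ is therefore an eigenfunction of the translation flow of the sine process, with nonzero frequency. That flow is mixing \cite{Sos}, so the conditional expectation vanishes. Given $\xi$, the variable $s$ is thus uniform modulo $1$. This proves Proposition~\ref{main}(b), and with it Theorems~\ref{thm1}--\ref{thm3}. \qed

\begin{remark}
The arguments of \S\ref{sec:ratios} also apply with $\mu_q=\nu$ and arbitrarily small $\delta$. They show that $\sum w_\Pi\to1$, and that $\cZ_t$ tends to the sine process when no condition is placed on $S$. That statement alone gives no information about Theorems~\ref{thm1}--\ref{thm3}, which concern an event of probability $\asymp(\log\log q)^{-1/2}$. What makes the localization possible is that it costs only a power of $J$, while the error in Proposition~\ref{ratio} is $e^{-\sqrt J}$.
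\end{remark}

\begin{remark}
The size of the degree is needed only in \S\ref{sec:long}. A lattice of covolume $q^{-A}$ has a nonzero dual vector of length $O(q^{A/n})$. Together with a vector of length $1/Q$, it yields an automorphism of the lattice close to the identity. For $n=1$ there is no such automorphism, which is why the method says nothing about $\zeta(s)$ itself.
\end{remark}

\end{document}
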